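\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\arabic*)}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divi}{div}

\newtheorem{theointro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coleman integration by a residue formula]
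{Coleman integration over finite extensions of $\Q_{\lowercase{p}}$\\ by a residue formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Keller proved that Coleman integrals of differentials of the second kind can be computed to any precision on a curve with a good plane model over a finite extension of $\Q_p$. We give a short proof of their theorem. We lift one rational function from the special fiber and express the integral as a finite sum of residue pairings. The resulting algorithm computes neither a Frobenius lift nor cohomology, and it treats all residue discs alike. Its precision bound comes from one geometric series.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

On a $p$-adic curve with good reduction, a differential of the second kind has a primitive on each residue disc. Coleman's theory \cite{Col85,CdS88} fixes the constants of integration by means of Frobenius. The algorithms of Balakrishnan, Bradshaw and Kedlaya \cite{BBK10} for hyperelliptic curves, of Best \cite{Best21} for superelliptic curves, and of Balakrishnan--Tuitman \cite{BT20} for general curves over $\Q_p$ make this construction effective. Cai and Keller \cite{CK26} extended the last of these to every finite extension $K/\Q_p$.

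For holomorphic differentials there is an older method: multiply the divisor class into the kernel of reduction of the Jacobian, and integrate power series there; see \cite[Remark~8.3]{MP12} and \cite[\S5]{BT20}. Bianchi \cite{Bia23} treats differentials of the second kind in this way in genus $2$, using explicit formulas on the Jacobian.

\subsection*{Motivation}

Each approach requires substantial work to cover all curves and all differentials of the second kind.
\begin{itemize}[leftmargin=*]
\item \emph{Frobenius.} The proof in \cite[\S\S2--7]{CK26} constructs a Frobenius lift, bounds its convergence, computes a cohomology basis, reduces pullbacks to that basis, and solves a linear system. Each step needs a precision estimate. Some endpoints must first be moved to points over an extension of ramification index larger than the order of the residue field.
\item \emph{The Jacobian.} This method uses arithmetic with divisor classes in characteristic zero. Moreover, the integral of a form with poles does not depend only on the divisor class.
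\end{itemize}
We use divisor classes only over the residue field, and let residues account for the poles.

\subsection*{Main result}

The curve is presented as in \cite{CK26}, by a plane equation $Q$ and two matrices $W^0,W^\infty$ describing integral bases. We recall these data in Section~\ref{sec:models}. A rational differential is of the \emph{second kind} if all its residues vanish.

\begin{theointro}\label{thm:main}
Let $K=F_{\mathfrak P}$ be the completion of a number field $F$ at a finite prime. Let $X/F$ be a smooth projective geometrically irreducible curve with a triple $(Q,W^0,W^\infty)$ that has good reduction over $K$. Let $P,R\in X(K)$, and let $\omega$ be any differential of the second kind on $X_K$ that is regular at $P$ and $R$. For every $N\geq1$, Algorithm~\ref{alg:main} computes $I_N\in K$ with
\[
v_K\Bigl(I_N-\int_P^R\omega\Bigr)\geq N .
\]
\end{theointro}

Applying this to forms $\omega_1,\dots,\omega_{2g}$ that represent a basis of $H^1_{\mathrm{dR}}(X_K)$ gives \cite[Theorem~1]{CK26}.

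\subsection*{Algorithm and proof}

The special fiber $\wt X$ has a finite class group, so $m(\wt R-\wt P)=\divi(\wt f)$ for some $m\geq1$ and some function $\wt f$. Let $f$ be any lift of $\wt f$; we impose no condition on its divisor. We prove that
\begin{equation}\label{eq:main}
\int_P^R\omega
=\frac{\langle\omega,\kappa_R\rangle_{\wt R}}{u_R(R)}
-\frac{\langle\omega,\kappa_P\rangle_{\wt P}}{u_P(P)}
-\frac1m\sum_{s\in\Sigma}\Bigl\langle\omega,\frac{df}{f}\Bigr\rangle_{s}.
\end{equation}
Here $\Sigma$ is an explicit finite set of points of $\wt X$, and $\langle\ ,\ \rangle_s$ is a bilinear expression in Laurent coefficients at the boundary of the residue disc of $s$. For $S\in\{P,R\}$, the function $u_S$ clears the poles of $\omega$ in the disc of $S$, and $\kappa_S$ is $u_S$ times the Cauchy kernel. The algorithm truncates the series in \eqref{eq:main}. For fixed input, the working precision is $N+O(\log N)$, wherever the endpoints lie.

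The ingredients of \eqref{eq:main} have known sources. The multiplier $m$ comes from the Jacobian method above. The pairing is Besser's double index. The reciprocity law that we use, Proposition~\ref{prop:reciprocity}, is a special case of his formula for the global index \cite[\S4]{Bes00}, which builds on \cite{Col89}. We prove it directly, by a Frobenius argument of the kind used there. Related reciprocity laws are applied to local heights in \cite{BB12}, and to integrals over principal divisors in \cite{BZ17,LL26}. What we add is the observation that reciprocity against an arbitrary lift of $\wt f$ determines the constants of integration, together with the resulting algorithm and precision bound.

We have not implemented the algorithm, and we make no claim about its running time. Unlike the algorithm of \cite{CK26}, it does not also produce the matrix of Frobenius.

\subsection*{Organization of the paper}

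Section~\ref{sec:models} describes the model and the local expansions. Section~\ref{sec:integrals} proves \eqref{eq:main} and states the algorithm. Section~\ref{sec:precision} bounds its error and proves Theorem~\ref{thm:main}. Section~\ref{sec:example} contains an example.

\subsection*{Notation}

We write $K^\circ$ for the ring of integers of $K$, $\pi$ for a uniformizer, and $\wt K$ for the residue field, of order $q$. We normalize $v_K(\pi)=1$ and put $e_K=v_K(p)$. A tilde denotes reduction modulo $\pi$, and $\log_p$ is the real logarithm to base $p$. Analytic functions may have coefficients in $\C_p$. Elements of $K$ in the input are available to any requested precision. From now on $X$ means $X_K$.

\section{Good models and local expansions}\label{sec:models}

\subsection{Charts and parameters}\label{sec:charts}

The polynomial $Q\in K^\circ[x,y]$ is monic of degree $d_x$ in $y$, its reduction is irreducible, and $K(X)=K(x)[y]/(Q)$. The matrices $W^0$ and $W^\infty$ express, in powers of $y$, integral bases $(b_j^0)$ and $(b_j^\infty)$ of $K(X)$ over $K[x]$ and $K[1/x]$. Of the good-reduction assumptions \cite[Definition~3.5]{CK26}, we use only the following part.
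\begin{itemize}
\item[(G)] The modules $\cR^0=\bigoplus_jK^\circ[x]\,b^0_j$ and $\cR^\infty=\bigoplus_jK^\circ[1/x]\,b^\infty_j$ are rings. Their reductions are the integral closures of $\wt K[x]$ and $\wt K[1/x]$ in $\wt K(x)[y]/(\wt Q)$.
\end{itemize}
Both rings are flat over $K^\circ$, and their fibers are normal curves over perfect fields. They are therefore smooth over $K^\circ$, and in particular normal. So they are the two affine charts of the normalization of $\mathbb P^1_{K^\circ}$ in $K(X)$; compare \cite[Proposition~2.3]{Tui17}. This normalization is a smooth proper model of $X$, and $\wt X$ denotes its special fiber. Since $\cR^0[1/x]=\cR^\infty[x]$, a quotient of elements of $\cR^0$ becomes a quotient of elements of $\cR^\infty$ on multiplying both by a power of $1/x$.

The \emph{coordinates} of a chart are $x$ (resp.\ $1/x$) and the $d_x$ basis elements. Its equations are the multiplication table of the basis and the expression of $1$ in the basis. Points are specified by their coordinates.

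Let $s\in\wt X(\wt K)$, with residue disc $D_s$. The \emph{chart of $s$} is $\cR^\infty$ if $x(s)=\infty$, and $\cR^0$ otherwise. By smoothness, some $d_x\times d_x$ minor of the Jacobian matrix of this chart is invertible at $s$. Let $t=t_s$ be the omitted coordinate, minus a lift of its value at $s$. Then $t$ identifies $D_s$ with the disc $|t|<1$. Newton's iteration, applied to the equations of the minor, expands the other coordinates in $K^\circ[[t]]$ to any $\pi$-adic and $t$-adic precision.

\subsection{Expansions at the boundary}

A function or form is \emph{analytic at the boundary} of $D_s$ if it is analytic on some annulus $r<|t|<1$. For such forms we write
\[
\eta=\sum_{n\in\Z}\eta[n]\,t^n\frac{dt}t,\qquad
\Res_s\eta=\eta[0],\qquad
\langle\xi,\eta\rangle_s=\sum_{n\neq0}\frac{\xi[n]\,\eta[-n]}{n}.
\]
Termwise integration shows that $\Res_s\eta=0$ if and only if $\eta$ is the differential of a function analytic at the boundary. If $H$ is such a function, with constant Laurent coefficient $c$, then multiplying the two series gives, for every $\eta$,
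\begin{equation}\label{eq:product}
\Res_s(H\eta)=c\Res_s\eta+\langle dH,\eta\rangle_s .
\end{equation}

\begin{definition}
Let $\delta\geq1$ be an integer. A form has \emph{type $\delta$} at $s$ if it is written as $(a/w)\,dt$ with $a,w\in K^\circ[[t]]$ and $\ord_t\wt w\leq\delta$.
\end{definition}

\begin{lemma}\label{lem:expansion}
Let $\eta=(a/w)\,dt$ have type $\delta$ at $s$, and let $M\geq1$.
\begin{enumerate}
\item\label{exp:decay} The form $\eta$ is analytic at the boundary, all $\eta[n]$ lie in $K^\circ$, and $v_K(\eta[-n])\geq\lfloor n/\delta\rfloor$ for $n\geq0$.
\item\label{exp:compute} The coefficients $\eta[n]$ with $|n|<\delta M$ can be computed modulo $\pi^M$ from $a$ and $w$ modulo $(\pi^M,t^{\delta(2M+1)})$.
\item\label{exp:dlog} We have $\Res_s(dw/w)=\ord_t\wt w$.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplying $a$ and $w$ by a power of $t$, we may assume $\ord_t\wt w=\delta$. Write $w=t^\delta\varepsilon-\pi\rho$, where $\varepsilon\in K^\circ[[t]]^\times$ and $\rho\in K^\circ[t]$ has degree less than $\delta$. On the annulus $|\pi|^{1/\delta}<|t|<1$ we have
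\begin{equation}\label{eq:geometric}
\frac aw=\sum_{j\geq0}\frac{a\,(\pi\rho)^j}{(t^\delta\varepsilon)^{j+1}},
\end{equation}
and the $j$-th term lies in $\pi^jt^{-\delta(j+1)}K^\circ[[t]]$.

\ref{exp:decay} The $j$-th term contributes to $\eta[-n]$ only if $\delta(j+1)>n$, that is, only if $j\geq\lfloor n/\delta\rfloor$.

\ref{exp:compute} Work modulo $\pi^M$, so that only the terms with $j<M$ remain. The data determine $\pi\rho$, and they determine $a$ and $\varepsilon$ modulo $t^{2\delta M}$. Hence they determine each remaining term modulo $t^{\delta M}$.

\ref{exp:dlog} We have $dw/w=\delta\,dt/t+d\varepsilon/\varepsilon+d\log\bigl(1-\pi\rho/(t^\delta\varepsilon)\bigr)$. The second term is regular on the disc, and the third is exact on the annulus.
\end{proof}

\section{Computing Coleman integrals}\label{sec:integrals}

\subsection{Preparation}

Let $\Sigma\subset\wt X(\wt K)$ be nonempty. Let $V$ be the complement in $X^{\mathrm{an}}$ of the discs $D_s$ with $s\in\Sigma$. For $r<1$, let $V_r$ be the union of $V$ and the annuli $r<|t_s|<1$ in these discs. A function or form is \emph{overconvergent} if it is analytic on some $V_r$. From Coleman's theory we need only the definition of the integral and the residue theorem.

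\begin{theorem}[Coleman, Coleman--de Shalit]\label{thm:coleman}
Let $\omega$ be a differential of the second kind on $X$. Its Coleman primitive $G$ is defined on $X(\C_p)$ away from the poles of $\omega$, up to one additive constant. The following statements hold.
\begin{enumerate}
\item\label{col:local} On every residue disc, $G$ is meromorphic and $dG=\omega$. If $P,R\in X(K)$ are not poles, then $\int_P^R\omega=G(R)-G(P)$. This value lies in $K$ and is unchanged by extending $K$.
\item\label{col:frob} There is an analytic map $\phi$, defined over $K$ on some $V_r$, which preserves $V$ and lifts the $q$-power Frobenius of $\wt X\setminus\Sigma$. Pullback by $\phi$ preserves overconvergence. Let $\chi\in\Z[T]$ be the characteristic polynomial of Frobenius of $\wt X$, so that $\chi(1)=\#\Pic^0(\wt X)\neq0$. If $\omega$ has no pole on $V$, then $\chi(\phi^*)G$ is overconvergent.
\item\label{col:res} Every overconvergent form $\xi$ satisfies $\sum_{s\in\Sigma}\Res_s\xi=0$.
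\end{enumerate}
\end{theorem}

Parts \ref{col:local} and \ref{col:frob} are the construction of the integral in \cite[\S2]{Col85} and \cite[\S2]{CdS88}, which \cite{CK26} also takes as its starting point. In terms of the axioms in \cite[Theorem~5]{BBK10}, the last assertion of \ref{col:frob} follows from change of variables and the fundamental theorem of calculus, because $\chi(\phi^*)\omega$ is exact in Monsky--Washnitzer cohomology. Part \ref{col:res} is \cite[Proposition~4.3]{Col89}. No effective version of any of these statements is used.

We now fix $\omega,P,R$ as in Theorem~\ref{thm:main}. Replacing $\omega$ by $\pi^k\omega$ and $N$ by $N+k$ for a suitable $k\geq0$, we may write
\[
\omega=\frac aw\,dx,\qquad a,w\in\cR^0,\quad \wt w\neq0 .
\]
We fix a Coleman primitive $G$ of $\omega$. For $s\in\wt X(\wt K)$, it is analytic at the boundary of $D_s$, and we denote its constant Laurent coefficient by $c_s$. We first express $G(P)$ and $G(R)$ through these constants, and then compare the constants of different discs.

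\subsection{Inside a residue disc}

\begin{definition}
Let $S\in\{P,R\}$ and $t=t_{\wt S}$. A \emph{denominator at $S$} is an element $u_S$ of the chart of $\wt S$ such that $u_S(S)\neq0$ and $u_S\omega$ has no pole on $D_{\wt S}$. We put
\[
\kappa_S=\frac{u_S\,dt}{t-t(S)}.
\]
\end{definition}

A denominator exists because $\omega$ is regular at $S$; Remark~\ref{rem:input} explains how to obtain one. Since $t(S)\in\pi K^\circ$, the form $\kappa_S$ has type $1$.

\begin{lemma}\label{lem:cauchy}
We have $G(S)=c_{\wt S}+\langle\omega,\kappa_S\rangle_{\wt S}\big/u_S(S)$.
\end{lemma}

\begin{proof}
At the boundary, $dt/(t-t(S))=\sum_{n\geq0}t(S)^nt^{-n}\,dt/t$. Hence every function $H$ analytic on $D_{\wt S}$ satisfies Cauchy's formula
\[
\Res_{\wt S}\frac{H\,dt}{t-t(S)}=H(S).
\]
The poles of $G$ have smaller orders than those of $\omega$, so this applies to $u_SG$ as well as to $u_S$. By \eqref{eq:product},
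\[
u_S(S)G(S)=\Res_{\wt S}(G\kappa_S)=c_{\wt S}\,u_S(S)+\langle\omega,\kappa_S\rangle_{\wt S}.\qedhere
\]
\end{proof}

\subsection{Integrals in general}\label{sec:general}

Let $f=f_1/f_2$, where $f_1,f_2\in\cR^0$ have nonzero reductions. Let $\Sigma$ consist of $\wt P$, $\wt R$, the geometric points of $\wt X$ above $x=0$ and $x=\infty$, and the zeros of $\wt w\wt f_1\wt f_2$. A finite unramified extension of $K$ changes neither $\pi$ nor the integral, so we may assume that all points of $\Sigma$ are $\wt K$-rational.

\begin{proposition}\label{prop:reciprocity}
We have $\sum_{s\in\Sigma}\Res_s(G\,df/f)=0$.
\end{proposition}

\begin{proof}
Put $\eta=df/f$. By the choice of $\Sigma$, the forms $\omega$ and $\eta$ are overconvergent. So are $f$ and all elements of the two charts. These functions are bounded by $1$ on $V$, and $|f|=1$ there. If $z$ is one of them, then $|\phi^*z-z^q|\leq|\pi|$ on $V$. By continuity,
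\begin{equation}\label{eq:close}
|\phi^*z-z^q|<|\pi|^{1/2}\quad\text{on $V_r$, for $r$ close to $1$.}
\end{equation}

First take $z=f$. For $r$ close to $1$ we also have $|f^q|>|\pi|^{1/2}$ on $V_r$. Hence $h=\log(\phi^*f/f^q)$ is overconvergent, and
\begin{equation}\label{eq:eigen}
\phi^*\eta=q\eta+dh .
\end{equation}

Next let $s\in\Sigma$. Applied to the coordinates of the chart of $s$, \eqref{eq:close} shows that $\phi$ maps $V_r\cap D_s$ into $D_s$. Applied to $t=t_s$, it shows that $\phi^*t=t^q(1+\varepsilon)$ on this annulus, with $|\varepsilon|<1$ once $r^q\geq|\pi|^{1/2}$. Thus $\phi^*$ preserves analyticity at the boundary, and $\Res_s\phi^*(dt/t)=q$. Every form $\xi$ analytic at the boundary is a multiple of $dt/t$ plus an exact form. Therefore
\begin{equation}\label{eq:scale}
\Res_s\phi^*\xi=q\Res_s\xi .
\end{equation}

Now put $G_j=(\phi^*)^jG$ and $\sigma_j=\sum_{s\in\Sigma}\Res_s(G_j\eta)$. By \eqref{eq:scale}, \eqref{eq:eigen} and integration by parts,
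\[
q\sigma_j=\sum_{s\in\Sigma}\Res_s\bigl(G_{j+1}(q\eta+dh)\bigr)
=q\sigma_{j+1}-\sum_{s\in\Sigma}\Res_s(h\,dG_{j+1}).
\]
The form $h\,dG_{j+1}=h\,(\phi^*)^{j+1}\omega$ is overconvergent, so the last sum vanishes by Theorem~\ref{thm:coleman}\ref{col:res}. Hence all $\sigma_j$ are equal. By Theorem~\ref{thm:coleman}\ref{col:frob} and \ref{col:res},
\[
\chi(1)\,\sigma_0=\sum_{s\in\Sigma}\Res_s\bigl((\chi(\phi^*)G)\,\eta\bigr)=0 .
\]
Since $\chi(1)\neq0$, we obtain $\sigma_0=0$.
\end{proof}

\begin{corollary}\label{cor:formula}
If $\divi(\wt f)=m(\wt R-\wt P)$ with $m\geq1$, then \eqref{eq:main} holds.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:expansion}\ref{exp:dlog} gives $\Res_s(df/f)=\ord_s\wt f$. By \eqref{eq:product}, Proposition~\ref{prop:reciprocity} therefore reads
\[
m\,(c_{\wt R}-c_{\wt P})+\sum_{s\in\Sigma}\langle\omega,df/f\rangle_s=0 .
\]
Combine this with Lemma~\ref{lem:cauchy} for $S=R$ and $S=P$.
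\end{proof}

\begin{algorithm}[Coleman integral]\label{alg:main}
\

\textbf{Input}: Points $P,R\in X(K)$, a form $\omega=(a/w)\,dx$ as above with denominators $u_P,u_R$, and an integer $N\geq1$.

\textbf{Output}: An approximation $I_N\in K$ to $\int_P^R\omega$.
\begin{enumerate}
\item\label{step:f} For $m=1,2,\dots$, compute the Riemann--Roch space $L(m\wt P-m\wt R)$ over the finite field $\wt K$, for instance by \cite{Hes02}, until it contains a function $\wt f\neq0$. Write $\wt f$ as a quotient of elements of $\cR^0/\pi\cR^0$. Lift their coefficients arbitrarily to obtain $f=f_1/f_2$.
\item Compute the set $\Sigma$ of Section~\ref{sec:general} and an unramified extension $K'/K$ over whose residue field its points are rational. Choose the parameters $t_s$ as in Section~\ref{sec:charts}.
\item\label{step:M} Write $\omega$ and $df/f=(f_2\,df_1-f_1\,df_2)/(f_1f_2)$ as fractions on the chart of each $s\in\Sigma$. Their denominators are $w$ and $f_1f_2$, multiplied by powers of $1/x$ if $x(s)=\infty$. Let $\delta\geq1$ bound the orders at $s$ of the reduced denominators, for all $s\in\Sigma$. Put
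\[
\mu=\max\{v_K(m),\ 2v_K(u_P(P)),\ 2v_K(u_R(R))\},
\]
and choose an integer $M\geq2e_K$ with
\begin{equation}\label{eq:M}
M-e_K\log_p\bigl(\delta(M+1)\bigr)\geq N+\mu .
\end{equation}
\item\label{step:expand} At each $s\in\Sigma$, expand the numerators and denominators modulo $(\pi^M,t_s^{\delta(2M+1)})$. Use \eqref{eq:geometric} to compute, modulo $\pi^M$, the coefficients of index $|n|<\delta M$ of $\omega$ and $df/f$. Do the same for $\kappa_P$ at $\wt P$ and $\kappa_R$ at $\wt R$. Compute $u_P(P)$ and $u_R(R)$ modulo $\pi^M$.
\item Substitute these approximations into \eqref{eq:main}, summing each pairing over $0<|n|<\delta M$. Write the result $I'\in K'$ in a $K^\circ$-basis of $K'^\circ$ that contains $1$, and return the coefficient $I_N$ of $1$.
\end{enumerate}
\end{algorithm}

\begin{remark}[Finding the denominators]\label{rem:input}
If $x(\wt S)\neq\infty$ and $w(S)\neq0$, take $u_S=w$. In general, suppose that $\omega$ is given exactly, over $F$ or another subfield of $K$ with exact arithmetic. The ideal of all $u\in\cR^0[1/\pi]$ such that $u\omega$ has no pole on this chart is defined by the conditions $\Tr_{K(X)/K(x)}(u\,b^0_j\,\omega/dx)\in K[x]$ for all $j$. Linear algebra over the polynomial ring gives generators, which we scale to lie in $\cR^0$. The other chart is treated in the same way. Since $S$ is not a pole, some generator is nonzero at $S$, and evaluation to increasing precision finds it.

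If the coefficients of $\omega$ are known only through approximations, we understand a form regular at $S$ to be given there by a fraction whose denominator does not vanish at $S$. This supplies $u_S$. Every algorithm needs some such convention. Indeed, for $|\varepsilon|<1$ the form $-\varepsilon\,dt/(t-\varepsilon)^2$ is regular at $0$ and $1$. Its integral from $0$ to $1$ is $1/(1-\varepsilon)$ if $\varepsilon\neq0$, and is $0$ if $\varepsilon=0$.
\end{remark}

\begin{remark}
The integers $m$ and $\delta$ can be of size about $q^g$, where $g$ is the genus. Once a suitable $m$ is known, the double-and-add method of Miller \cite{Mil04} writes $\wt f$ as a product of powers of $O(\log m)$ functions of degree at most $2g$. Since $df/f$ is additive in $f$, these factors can be lifted and treated separately. The proof of Theorem~\ref{thm:main} does not use this.
\end{remark}

\section{Precision bounds}\label{sec:precision}

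\begin{lemma}\label{lem:truncation}
Let $\xi$ and $\eta$ have type $\delta$ at $s$. Let $M\geq2e_K$, and put $\lambda=e_K\log_p(\delta(M+1))$. Let $\Pi$ be obtained from $\langle\xi,\eta\rangle_s$ by keeping the terms with $0<|n|<\delta M$ and replacing each coefficient by an approximation modulo $\pi^M$. Then
\[
v_K(\Pi)\geq-\lambda,\qquad v_K\bigl(\Pi-\langle\xi,\eta\rangle_s\bigr)\geq M-\lambda .
\]
\end{lemma}

\begin{proof}
The coefficients are integral, and $v_K(n)\leq\lambda$ for the retained indices. So each retained term has valuation at least $-\lambda$, and its error has valuation at least $M-\lambda$.

For an omitted index $n$, put $j=\lfloor|n|/\delta\rfloor\geq M$. By Lemma~\ref{lem:expansion}\ref{exp:decay}, one of $\xi[n]$ and $\eta[-n]$ has valuation at least $j$. Since $|n|<\delta(j+1)$, the term has valuation at least $j-e_K\log_p(\delta(j+1))$. This expression increases for $j\geq2e_K$, because $\ln p>1/2$. It is therefore at least $M-\lambda$.
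\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~\ref{step:f} terminates because $\Pic^0(\wt X)$ is finite. As $m\wt P-m\wt R$ has degree zero, the function it finds has divisor $m(\wt R-\wt P)$. Thus Corollary~\ref{cor:formula} applies over $K'$. The number $\mu$ is computable because $u_P(P)$ and $u_R(R)$ are nonzero, and \eqref{eq:M} holds for all large $M$. Every form in \eqref{eq:main} has type $\delta$, so Lemma~\ref{lem:expansion}\ref{exp:compute} justifies Step~\ref{step:expand}.

By Lemma~\ref{lem:truncation}, the error in each pairing has valuation at least $M-\lambda\geq N+\mu$. Division by $m$ loses $v_K(m)\leq\mu$. For an endpoint term, write $B=\langle\omega,\kappa_S\rangle_{\wt S}$ and $u=u_S(S)$, with approximations $\Pi$ and $\hat u$. Since $M>v_K(u)$, we have $v_K(\hat u)=v_K(u)$. Both terms on the right of
\[
\frac{\Pi}{\hat u}-\frac Bu=\frac{\Pi-B}{u}+\Pi\,\frac{u-\hat u}{u\hat u}
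\]
then have valuation at least $M-\lambda-2v_K(u)\geq N$. Hence $v_K\bigl(I'-\int_P^R\omega\bigr)\geq N$.

Finally, taking the coefficient of $1$ is a $K$-linear map $K'\to K$ that does not decrease valuations. It fixes $\int_P^R\omega\in K$, so the same bound holds for $I_N$.
\end{proof}

\section{An example}\label{sec:example}

The following computation, done by hand, illustrates \eqref{eq:main}. Take $K=\Q_2$ and
\[
X\colon y^2+y=x^3-x,\qquad \omega=\frac{dx}{2y+1},\qquad P=\infty,\qquad R=(0,0).
\]
The bases $(1,y)$ and $(1,y/x^2)$ satisfy (G). The discriminant $4x^3-4x+1$ has even leading coefficient, so this triple lies outside the hypotheses of \cite{CK26}.

At $R$ we use $t=x$, so that $y=-t-t^2-t^3-3t^4-8t^5-\cdots$. The function $f=xy-x-y=2t^4+5t^5+\cdots$ has $\divi(\wt f)=5(\wt R-\wt P)$. At $P$ we use $t=y/x^2$. With $u_P=u_R=1$, both kernels equal $dt/t$, so the endpoint terms of \eqref{eq:main} vanish.

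The zeros of $f$ are $R$, with multiplicity $4$, and the point $(2,2)\in D_{\wt R}$. Hence only $s=\wt R$ contributes, and there $(df/f)[-n]=2^n$ for $n\geq1$. Moreover,
\[
\omega=(1-4t+4t^3)^{-1/2}\,dt=(1+2t+6t^2+18t^3+\cdots)\,dt,
\]
and all coefficients after the first are even. Therefore
\[
\int_P^R\omega=-\frac15\sum_{n\geq1}\frac{\omega[n]\,2^n}{n}
\equiv-\frac{2+4+16+72}{5}\equiv-6\pmod{2^6}.
\]
As a check, $5R=(1/4,-5/8)$ lies in the formal group, with parameter $z=-x/y=2/5$. Its formal logarithm is $z+z^4/2-2z^5/5+\cdots\equiv-30\pmod{2^6}$, which is five times the value above.

\end{document}
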